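# Greg trees with arbitrary degree weights and total positivity of the generalized Ramanujan polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randazzo showed that Chapoton's generalized Ramanujan polynomials count Greg trees and Cayley trees. We extend his formulas to arbitrary weights on the numbers of proper and improper children. We then prove that, after a linear shift of one variable, every minor of the Hankel matrix of these polynomials has nonnegative coefficients, jointly in all variables. This extends Sokal's Hankel positivity theorem from three variables to all four. Without the shift we prove positivity of the minors of order at most 5, where order 2 was known. The method also proves a seven-variable case of the Salas–Sokal conjecture on the Graham–Knuth–Patashnik recurrence.

## 1. Background and results

Chapoton's polynomials $Q_n(x,y,z,t)$ are defined by
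$$Q_1=1,\qquad Q_{n+1}=[x+nz+(y+t)(n+y\partial_y)]Q_n. \tag{1}$$
Guo and Zeng [GZ] interpreted them by plane trees. Randazzo [R, Theorems 3.1 and 4.1] interpreted
$$R_n(x,y,z,t)=Q_n(x,y+1,z,t-1)$$
by Greg trees and by Cayley trees. In particular, $Q_n$ and $R_n$ have nonnegative coefficients.

Write $p\succeq0$ if the polynomial $p$ has nonnegative coefficients. A sequence $(m_n)_{n\ge0}$ of polynomials is **Hankel-TP** if every minor of $(m_{i+j})_{i,j\ge0}$ is $\succeq0$. To our knowledge, the best previous results are the following.

- Lin and Zeng [LZ] proved that the $2\times2$ Hankel minors of $(Q_{n+1})$ are $\succeq0$ in $x,y,z,t$.
- Sokal [S] proved Hankel-TP in $x,y,z$ when $t=0$. He also allowed Toeplitz-totally positive weights on the number of proper children. He posed the extension to the polynomials of [GZ, LZ, R] as an open problem [S, §1].
- Zhu [Z] recently characterized the real series $K(v)$ for which the sequence with exponential generating function $e^{xK(v)}$ is Hankel-TP in $x$. This applies to many tree families, but parameters such as $y,z,t$ must be fixed real numbers. Joint positivity in such parameters is left open there.

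### 1.1. Enumeration

A *Greg tree* on a finite nonempty set of integers is a rooted non-plane tree in which some vertices are labelled bijectively by that set, and every unlabelled vertex has at least two children. A child of a labelled vertex $a$ is *proper* if all labels in its subtree exceed $a$, and *improper* otherwise. A *Greg forest* on $[n]$ is a set of Greg trees whose label sets partition $[n]$.

Give a forest the product of the following weights, where $f_0=g_0=1$:

- $x$ for each tree;
- $f_ig_j$ for each labelled vertex with $i$ proper and $j$ improper children;
- $\omega_j$ for each unlabelled vertex with $j+1$ children.

Let $F_n$ be the total weight of the Greg forests on $[n]$, with $F_0=1$.

**Theorem 1.** *Define $h_k$ by*
$$\sum_{k\ge0}h_kv^k=\frac{1-\sum_{j\ge1}\omega_jv^j}{\sum_{j\ge0}g_jv^j}.$$
*Put $f(\tau)=\sum f_i\tau^i/i!$, $h(\tau)=\sum h_k\tau^k/k!$ and $u=f/h$. Then*
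$$F_n=(u\,\partial_\tau)^ne^{x\tau}\big|_{\tau=0}.$$

Write $\chi_d=(e^{d\tau}-1)/d$, with $\chi_0=\tau$. Consider two choices of weights for $j\ge1$:
$$\text{(G)}\quad g_j=ts^{j-1},\ \ \omega_j=ys^{j-1};\qquad\qquad \text{(C)}\quad g_j=(y+t)(y+s)^{j-1},\ \ \omega_j=0.$$
Both give $\sum h_kv^k=\frac{1-(y+s)v}{1+(t-s)v}$, that is,
$$h=1-(y+t)\chi_{s-t}. \tag{2}$$
For $f=e^{z\tau}$ we show in §2 that
$$F_n=x\,Q_n(x,y+s,z,t-s)\qquad(n\ge1). \tag{3}$$

At $s=1$ these are Randazzo's two theorems, after deleting the root $1$ of his trees. Indeed, sending a proper child to the least label in its subtree is a bijection onto his "leading vertices" other than $1$.

### 1.2. Total positivity

Our main result passes from positivity of the polynomials to positivity of all their Hankel minors.

**Theorem 2.** *Take the weights (G) or (C), any $N\ge0$, and*
$$f(\tau)=e^{\left(z+\frac{t+3s}{2}\right)\tau}\prod_{i=1}^N\frac{1+a_i\tau}{1-b_i\tau}.$$
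*Then $(F_n)_{n\ge0}$ is Hankel-TP jointly in $x,y,z,t,s$ and all $a_i,b_i$. In particular, each of the following sequences is Hankel-TP in all its variables:*

1. $\big(Q_{n+1}(x,y,z+\tfrac t2,t)\big)_{n\ge0}$;
2. $\big(R_{n+1}(x,y,z+\tfrac{t+3}2,t)\big)_{n\ge0}$;
3. *$P_0=1$, $P_n=x\prod_{i=1}^{n-1}(x+ia+(n-i)b)$, where $a=3p+q$ and $b=p+3q$.*

Setting $N=s=t=0$ recovers [S, Theorem 1.3(b),(c)]. The $P_n$ are the Schläfli–Gessel–Seo polynomials. Sokal conjectured that they are Hankel-TP in $x,a,b$ [S, §6], and Zhu [Z] obtained a result with the shape parameters fixed.

The next result needs no shift of $z$.

**Theorem 3.** *Let $F_0=1$ and $F_n=xQ_n(x,y,z,t)$ for $n\ge1$.*

*(a) All Hankel minors of $(F_n)$ of order at most $5$ are $\succeq0$ in $x,y,z,t$. Hence the same holds for $(Q_{n+1})$.*

*(b) Write $F_n=\sum_kA_{n,k}\prod_{i=0}^{k-1}(x-it/2)$. Then every minor of $(A_{n,k})$ is $\succeq0$ in $y,z,t$.*

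At $t=0$, part (b) is the total positivity of Sokal's forest matrix.

Finally, the row polynomials of the Graham–Knuth–Patashnik recurrence are given by
$$T_0=1,\qquad T_{n+1}(q)=\big[n(\alpha+\alpha'q)+\gamma+\gamma'q+q(\beta+\beta'q)\partial_q\big]T_n(q).$$
Salas and Sokal conjectured that they are Hankel-TP in all seven variables [SS, Conjectures 6.9 and 6.10]. The conjecture is reported as open in [Sa].

**Theorem 4.** *Put $\alpha=\alpha_0+2\beta$, $\alpha'=\alpha_1+\beta'$, $\gamma=\gamma_0+m\beta$ and $\gamma'=m\beta'$. Then $(T_n)$ is Hankel-TP in the seven indeterminates $q,\alpha_0,\alpha_1,\beta,\beta',\gamma_0,m$.*

**What remains open.** We do not prove Hankel-TP of all orders for the unshifted $Q_n$ or $R_n$. Nor do we prove the two conjectures above in full.

**Method.** The production-matrix method [PSZ, S] uses the Toeplitz total positivity of series such as $(1-v)^{-k}$. This holds for positive integers $k$ but fails when $k$ is an indeterminate. We replace the cone of Schur-positive functions, which is implicit in that method, by a cone spanned by Grothendieck-type determinants.

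This choice was suggested by the theorem of Ferroni, Morales and Panova [FMP] that Kreweras determinants have nonnegative coefficients. Lemma 5 below is closely related to the Murnaghan–Nakayama rule of [NHST]. Our proofs do not rely on either result.

## 2. Proof of Theorem 1

Let $\Theta(v)=v+\cdots$ be the exponential generating function of weighted Greg trees, and put $g(\tau)=\sum g_j\tau^j/j!$. Trees with an unlabelled root contribute $\Omega(\Theta)$, where
$$\Omega(\tau)=\sum_{j\ge1}\omega_j\frac{\tau^{j+1}}{(j+1)!}.$$

Let $N_{j,k}$ be the total weight of the trees on $[j+k+1]$ with root $k+1$. Mark labels larger than the root by $p$ and smaller labels by $q$. The weight of a subtree depends only on the relative order of its labels. So subtrees have generating function $\Theta(p+q)$, and subtrees of proper children have generating function $\Theta(p)$. Therefore
$$\sum_{j,k}N_{j,k}\frac{p^jq^k}{j!\,k!}=f(\Theta(p))\,g\big(\Theta(p+q)-\Theta(p)\big).$$
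The identity
$$\int_0^v\frac{p^j(v-p)^k}{j!\,k!}\,dp=\frac{v^{j+k+1}}{(j+k+1)!} \tag{4}$$
now gives
$$\Theta(v)-\Omega(\Theta(v))=\int_0^vf(\Theta(p))\,g(\Theta(v)-\Theta(p))\,dp.$$

Let $\Psi$ be the compositional inverse of $\Theta$. Substituting $v=\Psi(\tau)$ and $p=\Psi(\sigma)$, we get
$$\tau-\Omega(\tau)=\int_0^\tau f(\sigma)\Psi'(\sigma)\,g(\tau-\sigma)\,d\sigma.$$
Write $f\Psi'=\sum\tilde h_k\tau^k/k!$. By (4), $\sum_k\tilde h_kg_{j-k}$ equals $1$ for $j=0$ and $-\omega_j$ for $j\ge1$. Hence $f\Psi'=h$, and so $\Theta'=u(\Theta)$. Since $\sum F_nv^n/n!=e^{x\Theta(v)}$, the chain rule proves the theorem. ∎

**Proof of (3).** By (2), the general case follows from the case $s=0$ by substituting $(y+s,t-s)$ for $(y,t)$. For $s=0$ we have $h'=-(y+th)$. So $Y=y/h$ and $u=e^{z\tau}/h$ satisfy
$$Y'=Y(Y+t),\qquad u'=(z+t+Y)u.$$
Induction with (1) gives
$$(u\partial_\tau)^ne^{x\tau}=x\,e^{x\tau}u^nQ_n(x,Y,z,t)\qquad(n\ge1). \tag{5}$$
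Now set $\tau=0$. ∎

## 3. A criterion for Hankel total positivity

Let $\mathsf R$ be a real polynomial ring and fix $B\in\mathsf R$ with $B\succeq0$. In $\mathsf R[[\eta]]$ put
$$E=\frac1{1-B\eta},\qquad \xi=\eta E,\qquad \partial=\frac d{d\eta}.$$
Then $E=1+B\xi$ and $\eta\,\partial\xi=E\xi$.

### 3.1. A class of series

Let $\mathcal M$ be the set of series $\sum_{j\ge0}\mu_{j,0}\eta^{j+1}$ arising from arrays $(\mu_{j,l})_{j,l\ge0}$ in $\mathsf R$ with
$$\mu_{j,l}\succeq0,\qquad \mu_{j+1,l}+\mu_{j,l+1}=B\mu_{j,l}. \tag{6}$$
This is a coefficientwise form of Hausdorff's moment condition on $[0,B]$. The set $\mathcal M$ is closed under linear combinations with coefficients $\succeq0$. We need two families of examples.

**(M1)** Suppose that $a$, $b$, $B-a$ and $B-b$ are $\succeq0$. Put $c_\theta=(1-\theta)a+\theta b$. Then
$$L_{a,b}=\int_0^1\frac{\eta\,d\theta}{1-c_\theta\eta}=\frac1{b-a}\log\frac{1-a\eta}{1-b\eta}$$
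lies in $\mathcal M$, with $\mu_{j,l}=\int_0^1c_\theta^j(B-c_\theta)^l\,d\theta$. Here $L_{a,a}=\eta/(1-a\eta)$. In particular $\eta,\xi\in\mathcal M$.

**(M2)** Let $\tau=L_{0,B}$, so that $e^{B\tau}=E$ and $\partial_\tau=E^{-1}\partial$. If $B+d\succeq0$ and $B-d\succeq0$, then $\chi_d\in\mathcal M$. Indeed, the array
$$\mu_{j,l}=\frac{\prod_{i=1}^j(iB+d)\prod_{i=1}^l(iB-d)}{(j+l+1)!}$$
satisfies (6). The equation $(1-B\eta)\partial\chi_d=1+d\chi_d$ shows that $\mu_{j,0}$ is the coefficient of $\eta^{j+1}$ in $\chi_d$.

### 3.2. The cone

Let $\mathcal A_r$ be the module of alternating power series in $\eta_1,\dots,\eta_r$ over $\mathsf R$, with $\mathcal A_0=\mathsf R$. For $\phi\in\mathsf R[[\eta]]$ and $V\in\mathcal A_{r-1}$ put
$$\phi\wedge V=\sum_{j=1}^r(-1)^{j-1}\phi(\eta_j)\,V(\eta_1,\dots,\widehat{\eta_j},\dots,\eta_r).$$
Thus $\phi_1\wedge\dots\wedge\phi_r=\det(\phi_i(\eta_j))$.

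Let $P$ be a differential operator on $\mathsf R[[\eta]]$, possibly just multiplication by a series. Write $[P]$ for the operator that applies $P$ in every variable. Then
$$[P](\phi\wedge V)=P\phi\wedge[P]V,\qquad [PP']=[P][P'].$$

For integers $0\le\lambda_1\le\dots\le\lambda_r$ define
$$G_\lambda=\eta^{\lambda_1}\wedge\xi\eta^{\lambda_2}\wedge\dots\wedge\xi^{r-1}\eta^{\lambda_r}.$$
The lowest-degree part of $G_\lambda$ is $\det(\eta_j^{\lambda_i+i-1})$, and these determinants form a basis of the alternating polynomials. So each $V\in\mathcal A_r$ has a unique, possibly infinite, expansion $V=\sum c_\lambda(V)G_\lambda$. Define
$$\mathcal C_r=\{V\in\mathcal A_r:\ c_\lambda(V)\succeq0\text{ for all }\lambda\},\qquad \mathcal C_0=\{a\in\mathsf R:a\succeq0\}.$$
All our operators are continuous for the filtration by degree in the $\eta_j$. Inclusions between cones can therefore be checked on the $G_\lambda$.

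Put $JV=1\wedge[\xi]V$. Then $JG_\lambda=G_{(0,\lambda)}$ and $[\eta]G_\lambda=G_{\lambda+(1,\dots,1)}$. For $r\ge1$ this gives three facts.

- **(C1)** $\mathcal C_r=J\mathcal C_{r-1}+[\eta]\mathcal C_r$.
- **(C2)** $V\in\mathcal C_r$ if and only if $[\eta]V\in\mathcal C_r$.
- **(C3)** If a set $S\subseteq\mathcal A_r$ satisfies $S\subseteq\mathcal C_r+[\eta]S$, then $S\subseteq\mathcal C_r$.

For (C3), iterate to get $S\subseteq\mathcal C_r+[\eta]^nS$, and note that $c_\lambda$ vanishes on $[\eta]^nS$ when $n>\lambda_1$.

**Lemma 5.** *If $\phi\in\mathcal M$ and $V\in\mathcal C_{r-1}$, then $\phi\wedge[\xi]V\in[\eta]\mathcal C_r$.*

*Proof.* First take $\mathsf R=\mathbb R[c,\bar c]$, $B=c+\bar c$ and $\phi=k:=\eta/(1-c\eta)$. Put $KV=k\wedge[\xi]V$. From $k=\eta(1+ck)$ we get
$$K[\eta]=[\eta](J+cK).$$
From $\xi=k+\bar c\,k\xi$ and $k\wedge k=0$ we get
$$KJV=k\wedge\xi\wedge[\xi^2]V=\bar c\;k\wedge k\xi\wedge[\xi^2]V=\bar c\,KKV.$$

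We prove $K\mathcal C_{r-1}\subseteq[\eta]\mathcal C_r$ by induction on $r$. For $r=1$ it follows from $k=\sum c^j\eta^{j+1}$.

Let $r\ge2$ and $V\in\mathcal C_{r-1}$. By (C1), $V=JV_1+[\eta]V_2$ with $V_1\in\mathcal C_{r-2}$ and $V_2\in\mathcal C_{r-1}$. By induction, $KV_1=[\eta]V_3$ with $V_3\in\mathcal C_{r-1}$. Put $V'=V_2+\bar cV_3\in\mathcal C_{r-1}$. The two identities give
$$KV=K[\eta]V'=[\eta]\big(JV'+K(cV')\big).$$
Thus $S=K\mathcal C_{r-1}$ satisfies $S\subseteq[\eta](\mathcal C_r+S)$. By (C3), $S\subseteq\mathcal C_r$, and hence $S\subseteq[\eta]\mathcal C_r$.

Now consider the general case, and fix $\lambda$ and $\nu$. The coefficient $c_\lambda(\eta^{j+1}\wedge[\xi]G_\nu)$ is a universal polynomial $p_j(B)$, which is zero for large $j$. The case just proved says that
$$\sum_jc^jp_j(c+\bar c)=\sum_{j,l}n_{j,l}\,c^j\bar c^{\,l}$$
with real $n_{j,l}\ge0$, all of which vanish if $\lambda_1=0$. Apply the $\mathbb R$-linear map $c^j\bar c^{\,l}\mapsto\mu_{j,l}$. By (6), it turns multiplication by $c+\bar c$ into multiplication by $B$. Hence
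$$c_\lambda(\phi\wedge[\xi]G_\nu)=\sum_j\mu_{j,0}\,p_j(B)=\sum_{j,l}n_{j,l}\,\mu_{j,l}.$$
This is $\succeq0$, and it vanishes if $\lambda_1=0$. ∎

Call an operator $P$ **positive** if $[P]\mathcal C_r\subseteq\mathcal C_r$ for all $r$. Products of positive operators are positive.

**Lemma 6.** *Let $\phi\in\mathcal M$. Multiplication by $\sum_j\phi(\eta_j)$ preserves $\mathcal C_r$, and the operators*
$$\phi,\qquad 1+\phi,\qquad e^\phi,\qquad (1-\phi)^{-1},\qquad \partial+\phi/\eta$$
*are positive. In particular, $\xi$ and $E$ are positive.*

*Proof.* Let each of $\phi_1,\dots,\phi_r$ be a constant $\succeq0$ plus an element of $\mathcal M$. Then
$$\bigwedge_{i=1}^r\phi_i\xi^{i-1}\eta^{\lambda_i}=[\eta]^{\lambda_1}\Big(\phi_1\wedge[\xi]\bigwedge_{i=2}^r\phi_i\xi^{i-2}\eta^{\lambda_i-\lambda_1}\Big)\in\mathcal C_r, \tag{7}$$
by (C1), Lemma 5 and induction on $r$. Taking all $\phi_i$ equal shows that $\phi$ and $1+\phi$ are positive.

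The product $\big(\sum_j\phi(\eta_j)\big)G_\lambda$ is the sum of the $r$ determinants (7) in which one $\phi_i$ equals $\phi$ and the others equal $1$. This proves the first assertion. Since $[e^\phi]=\exp\sum_j\phi(\eta_j)$, the operator $e^\phi$ is positive.

Next,
$$(\eta\partial+\phi)(\xi^i\eta^l)=(l+i+iB\xi+\phi)\,\xi^i\eta^l.$$
So $[\eta][\partial+\phi/\eta]G_\lambda\in\mathcal C_r$ by (7), and $\partial+\phi/\eta$ is positive by (C2).

Finally let $U=(1-\phi)^{-1}$, so that $U=1+U\phi$. We use induction on $r$. For $V_1\in\mathcal C_{r-1}$ and $V_2\in\mathcal C_r$,
$$[U](JV_1+[\eta]V_2)=J[U]V_1+[U]\big(\phi\wedge[\xi]V_1+[\eta]V_2\big).$$
The first term lies in $\mathcal C_r$ by induction. The second lies in $[\eta][U]\mathcal C_r$ by Lemma 5. By (C1), we may apply (C3) to $S=[U]\mathcal C_r$. ∎

**Lemma 7.** *If $a,b\succeq0$ and $V\in\mathcal C_{r-1}$, then $(a+bE)\wedge[E]V\in\mathcal C_r$.*

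*Proof.* Applying $[\eta]$ gives $(a\eta+b\xi)\wedge[\xi]V$. Use Lemma 5 and (C2). ∎

**Lemma 8.** *Suppose that $P$ is positive and $\phi_1\wedge\dots\wedge\phi_r\in\mathcal C_r$. Then for $0\le n_1<\dots<n_r$,*
$$\det\big((P^{n_j}\phi_i)(0)\big)_{i,j=1}^r\succeq0.$$

*Proof.* Let $P_j$ denote $P$ acting on $\eta_j$. It suffices to show that $(P_1^{n_1}\cdots P_r^{n_r}V)(0)\succeq0$ for every $V\in\mathcal C_r$.

Setting $\eta_1=0$ sends $JV_1+[\eta]V_2$ to $[\xi]V_1$, so it maps $\mathcal C_r$ into $\mathcal C_{r-1}$. Apply $[P]^{n_1}$ to $V$ and set $\eta_1=0$. Then use induction on $r$, with the exponents $n_j-n_1$ for $j\ge2$. ∎

**Proposition 9.** *If $P$ is positive and $D=EP$, then the sequence $m_n=(D^n1)(0)$ is Hankel-TP.*

*Proof.* The operator $D$ is positive. For $0\le k_1<\dots<k_r$,
$$\bigwedge_{i=1}^rD^{k_i}1=[D]^{k_1}\Big(1\wedge[E][P]\bigwedge_{i=2}^rD^{k_i-k_1-1}1\Big).$$
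By Lemma 7 and induction on $r$, this lies in $\mathcal C_r$. Lemma 8, applied to $D$, gives $\det(m_{k_i+n_j})\succeq0$. ∎

**Remark.** The factor $E$ causes the shift in Theorem 2, and it cannot be omitted from Proposition 9. For $B=c_1+c_2$ the operator
$$P=\partial+\frac{x_1}{1-c_1\eta}+\frac{x_2}{1-c_2\eta}$$
is positive. Yet for $m_n=(P^n1)(0)$, the coefficient of $x_1x_2c_1c_2$ in $m_1m_3-m_2^2$ is $-2$.

## 4. Proofs of Theorems 2–4

By Theorem 1, $F_n=(D^n1)(0)$, where $D=u(\partial_\tau+x)$.

### Proof of Theorem 2

Put $B=(t+s)/2$, $d=(t-s)/2$ and $\tau=L_{0,B}$. Since $B+d=t$ and $B-d=s$, (M2) gives $\tau,\chi_d,\chi_{-d}\in\mathcal M$. By (2),
$$e^{d\tau}h=1+d\chi_d-\frac{y+t}2(\chi_d+\chi_{-d})=1-\phi, \tag{8}$$
where
$$\phi=\frac{y+s}2\,\chi_d+\frac{y+t}2\,\chi_{-d}\in\mathcal M.$$
Since $(t+3s)/2+d=2B$, we have $u=f/h=E^2U$ with
$$U=\frac{e^{z\tau}}{1-\phi}\prod_{i=1}^N\frac{1+a_i\tau}{1-b_i\tau}.$$
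Hence $D=E\cdot U(\partial+x\xi/\eta)$. The operator $U(\partial+x\xi/\eta)$ is positive by Lemma 6, so Proposition 9 applies.

For items 1 and 2, take $N=0$ and $s=0$ or $s=1$, and use (3). Delete the first row of the Hankel matrix and divide every entry by $x$.

For item 3 we use the known identity [GZ]
$$Q_n(x,z,z,t)=\prod_{i=1}^{n-1}(x+nz+it).$$
To check it, take $y=z$, $s=0$ and $f=e^{z\tau}$ in §2, and put $\zeta=\chi_{-t}$. Then $\Psi=\zeta(1-t\zeta)^{z/t}$ and $e^{x\tau}=(1-t\zeta)^{-x/t}$, and Lagrange inversion gives the product.

Now substitute $(y,z,t,s)=(p+q,0,2p,2q)$ in the case $N=0$ of the theorem. This gives $F_n=xQ_n(x,b,b,a-b)=P_n$. ∎

### Proof of Theorem 3(a)

**Reduction to initial rows.** For any sequence $(m_n)$, let $\mathcal L$ be the linear map $\prod X_i^{k_i}\mapsto\prod m_{k_i}$ on polynomials in $X_1,\dots,X_r$. Then
$$r!\,\det(m_{k_i+n_j})=\mathcal L\big(\det(X_j^{k_i})\det(X_j^{n_i})\big).$$
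Each determinant on the right is the Vandermonde determinant times a Schur polynomial. By the Littlewood–Richardson rule, every $r\times r$ Hankel minor is therefore a nonnegative integer combination of minors with rows $0,\dots,r-1$ (see also [GD]). It suffices to treat those minors.

**Choice of cone.** Take $B=y+t$ and $\eta=\chi_{-t}$, so that $\tau=L_{0,t}\in\mathcal M$. By (2), $h=1/E$, so $u=e^{z\tau}E$. Since $\partial_\tau=(1-t\eta)\partial$,
$$D=e^{z\tau}(1+y\xi)\big(\partial+xL_{t,t}/\eta\big).$$
This operator is positive by Lemma 6.

Put $q_0=1$ and $q_n=Q_n(x,yE,z,t)$. By (5), $D^n1=xu^nq_n$ for $n\ge1$. Define
$$W_j=q_j\wedge uq_{j+1}\wedge\dots\wedge u^{r-1-j}q_{r-1},\qquad W_r=1\in\mathcal C_0.$$
By Lemma 8 it suffices to prove $W_0\in\mathcal C_r$ for $r\le5$.

We have $W_j=q_j\wedge[E][e^{z\tau}]W_{j+1}$. For $j\le2$, $q_j$ has the form $a+bE$ with $a,b\succeq0$. So for $j\le 2$, Lemma 7 shows that $W_{j+1}\in\mathcal C_{r-j-1}$ implies $W_j\in\mathcal C_{r-j}$. This settles $r\le3$. It also settles $r=4$, where $W_3=q_3\in\mathcal C_1$.

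**The case $r=5$.** We must show $q_3\wedge uq_4\in\mathcal C_2$. Put $\langle i,j\rangle=E^i\wedge uE^j$. If $i\le j+1$, factoring out $[E]^{\min(i,j)}$ and using Lemma 7 gives $\langle i,j\rangle\in\mathcal C_2$.

Since $q_3$ has degree 2 in $E$, the only other term that occurs is $\langle2,0\rangle$. By the first assertion of Lemma 6,
$$\langle2,0\rangle+\langle1,1\rangle=\big(E(\eta_1)+E(\eta_2)\big)\langle1,0\rangle\in\mathcal C_2.$$
Let $\kappa_{n,i}$ be the coefficient of $y^i$ in $Q_n$. It remains to check that $\kappa_{3,1}\kappa_{4,1}-\kappa_{3,2}\kappa_{4,0}\succeq0$. From (1),
$$\kappa_{3,2}=3,\qquad \kappa_{3,1}=3x+4z+5t,$$
$$\kappa_{4,0}=(x+3z+3t)\kappa_{3,0},\qquad \kappa_{4,1}=3\kappa_{3,0}+(x+3z+4t)\kappa_{3,1}.$$
The difference equals $3(2x+z+2t)\kappa_{3,0}+(x+3z+4t)\kappa_{3,1}^2$, which is $\succeq0$. ∎

### Proof of Theorem 3(b)

Take $s=0$, $B=d=t/2$ and $\tau=L_{0,B}$. With $f=e^{z\tau}$, equation (8) gives
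$$P:=u\partial_\tau=e^{z\tau}(1-\phi)^{-1}\partial,$$
which is positive. Since
$$e^{x\tau}=\sum_k\frac{\xi^k}{k!}\prod_{i=0}^{k-1}(x-iB),$$
we have $A_{n,k}=(P^n\xi^k)(0)/k!$. For $0\le k_1<\dots<k_r$, induction on $r$ gives
$$\bigwedge_{i=1}^r\xi^{k_i}=[\xi]^{k_1}J\bigwedge_{i=2}^r\xi^{k_i-k_1-1}\in\mathcal C_r.$$
Now apply Lemma 8. ∎

### Proof of Theorem 4

Take $B=\beta+\beta'q$, $\tau=L_{0,\beta}$ and $\rho=qL_{\beta,B}$. Then $\tau,\rho\in\mathcal M$ by (M1), and
$$E=e^{\beta\tau+\beta'\rho},\qquad \partial_\tau=e^{-\beta\tau}\partial.$$
With $Y=qE$ we have $\partial_\tau\rho=Y$ and $\partial_\tau Y=Y(\beta+\beta'Y)$.

Put $u=e^{\alpha\tau+\alpha'\rho}$ and $w=e^{\gamma\tau+\gamma'\rho}$. Induction gives
$$(u\partial_\tau)^nw=w\,u^n\,T_n(Y).$$
So $T_n(q)=(D^n1)(0)$ for the operator $D=w^{-1}\circ u\partial_\tau\circ w$.

Under the substitution in the theorem, $w=e^{\gamma_0\tau}E^m$ and
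$$D=E\cdot e^{\alpha_0\tau+\alpha_1\rho}\Big(\partial+\frac{\gamma_0L_{\beta,\beta}+mB\xi}{\eta}\Big).$$
Lemma 6 and Proposition 9 complete the proof. ∎
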